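# Dynamic reverse push in two inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Lofgren and Goel bounded the cost of maintaining personalized PageRank to a random target by reverse push, under arbitrary undirected updates and under random-order directed insertions. We give a one-page proof of their theorem that uses no outside result. It follows a single vector, which bounds the error and also pays for the pushes. The proof allows any push order and needs no in-degree assumption. We also reprove their forward-push theorem, and show that the cost per update of reverse push really is quadratic in the inverse teleport probability.

## 1. Setting and results

### Notation

A graph is a set of arcs on a finite vertex set. An undirected edge is a pair of opposite arcs. Vertices that have not yet arrived are treated as isolated.

Let $d$ and $c$ be the vectors of out-degrees and in-degrees. Put $P(x,y)=1/d(x)$ if $x\to y$ is an arc, and $P(x,y)=0$ otherwise. Fix $\alpha,\varepsilon\in(0,1)$, write $\beta=1-\alpha$, and define

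$$L=\frac{I-\beta P}{\alpha},\qquad \Pi=L^{-1}=\alpha\sum_{j\ge0}\beta^jP^j .$$

The entry $\Pi(s,t)$ is the personalized PageRank from $s$ to $t$. Out-degrees are assumed positive in [1]. We also allow out-degree zero, which gives a zero row of $P$.

Absolute values and inequalities of vectors and matrices are entrywise. The series gives

$$\Pi\ge0,\qquad \Pi\mathbf 1\le\mathbf 1,\qquad\text{and, for undirected graphs,}\quad d^\top\Pi=d^\top. \tag{1}$$

The last identity holds because $d^\top P=c^\top=d^\top$.

### The algorithm

Dynamic reverse push [1] for a target $t$ stores an estimate $p$, initially $0$, and its residual

$$r=e_t-Lp .$$

**Pushes.** Initially and after each update, while some $x$ has $|r(x)|>\varepsilon$, let $\rho=r(x)$ and add $\alpha\rho$ to $p(x)$. This clears $r(x)$ and adds $\beta\rho/d(y)$ to $r(y)$ for each arc $y\to x$. The *work* of this push is $c(x)$. When no push is possible, the algorithm is *at rest*.

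**Updates.** When the graph changes, keep $p$ and correct $r$. Inserting or deleting $u\to v$ affects only $r(u)$. It adds or removes one term of the sum

$$\alpha\, d(u)\,r(u)=\sum_{y:\,u\to y}f(y),\qquad f(y)=\alpha 1_{u=t}+\beta p(y)-p(u).$$

So $r(u)$ changes by $\pm(f(v)-\alpha r(u))/(\alpha d'(u))$, where $d'$ is the new out-degree. This is the constant-time rule of [1]. If $d'(u)=0$, set $r(u)=1_{u=t}-p(u)/\alpha$.

As in [1], we measure cost by the total work $W$ of all pushes. To find the pushes, append $x$ to a list whenever $r(x)$ receives a contribution, and test $x$ when it is removed. Over $k$ updates the list receives at most $1+2k+W$ entries, so the total time is $O(1+k+W)$.

### The theorem

**Theorem 1** (Zhang, Lofgren and Goel [1, Theorem 5]). *Let $G_0$ have $n$ vertices and $m=n\bar d$ arcs, and let it undergo $k$ updates in one of two models.*

*(a) The graph is undirected, and the updates are arbitrary edge insertions and deletions.*

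*(b) A fixed set of $m+k$ arcs is put in uniformly random order. The first $m$ form $G_0$, and the others are inserted one at a time.*

*Let $t$ be a uniformly random vertex of $G_0$, independent of the graph sequence. Then, for every push order, the algorithm comes to rest on each graph with $|p(s)-\Pi(s,t)|\le\varepsilon$ for all $s$, and*

$$\mathbb E\,W\le \frac{\bar d}{\alpha\varepsilon}+\frac{4k}{n\varepsilon\alpha^2}+\frac{10k}{\alpha^2}.$$

In [1], $\alpha$ is a constant, and the last term is printed as $O(k/\alpha)$. The final displays of both parts of the proof there give $O(k/\alpha^2)$. Thus Theorem 1 is the full theorem of [1], with the dependence on $\alpha$ that its proof gives. Section 4 shows that the printed form is false if $\alpha$ may vary. That example is in model (a), and we make no claim that the power of $\alpha$ is optimal in model (b).

### Previous work

Static forward and reverse push were analyzed in [2] and [3], and the static bound for a random target is in [4]. Model (b), and the device of averaging over the last arc, come from Bahmani, Chowdhury and Goel [5]. Measuring the progress of signed forward pushes by the $\ell_1$ norm of the residual appears in [6, 7].

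The simplest proof of Theorem 1 that I know is the original one. Later papers extend the scheme to parallel batches [8] and to feature propagation on undirected graphs [9].

The original proof telescopes $\Phi^\top|r|$, with weights $\Phi^\top=c^\top\Pi$. It has five lemmas (Lemmas 6–10 of [1]):

1. a bound for initialization;
2. separate analyses of a positive and a negative push phase, each with a case split on signs;
3. a term-by-term estimate of the update formula;
4. an average over the last arc;
5. a bound on the drift $\|\Phi_i-\Phi_{i-1}\|_1$ of the weights in directed graphs, which imports the walk-rerouting bound of [5].

### What is new

We follow the **vector** $q=\Pi|r|$. Its weighted sum $c^\top q$ is the quantity telescoped in [1], but the vector is easier to control. It is at most $\varepsilon$ everywhere at rest. It also solves a linear system with the same matrix as $p$, so an update disturbs $p$ and $q$ in the same way.

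As a result, one triangle inequality replaces items 1 and 2, and another replaces items 3 and 5. Only the averaging in item 4 remains. There are no phases, sign cases or coupled walks, and the weights of two different graphs are never compared.

The proof also drops two restrictions of [1]: that positive pushes precede negative ones, and that $G_0$ has positive in-degrees in model (b). The lower bound in Section 4 is new to my knowledge.

## 2. Proof of Theorem 1

Put $q=\Pi|r|\ge0$. Since $\Pi e_t-p=\Pi r$, we get from (1) that, at rest,

$$|\Pi e_t-p|\le q\le\varepsilon\mathbf 1 .$$

This is the accuracy claim. It also gives $|p|+q\le\Pi e_t+2\varepsilon\mathbf 1$. Write $\mathbb E_t$ for expectation with the graph sequence fixed. As $\mathbb E_t\,e_t\le\mathbf 1/n$, at rest we have

$$\mathbb E_t\,(|p|+q)\le(1/n+2\varepsilon)\,\mathbf 1 . \tag{2}$$

Below, primes denote values just after a single push or update.

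**The push inequality.** A push at $x$ with $\rho=r(x)$ gives $r'=(r-\rho e_x)+\beta\rho Pe_x$. Hence

$$|r'|\le|r|-|\rho|e_x+\beta|\rho|Pe_x=|r|-\alpha|\rho|Le_x .$$

Multiplying by $\Pi\ge0$ and using $|\rho|>\varepsilon$,

$$q'\le q-\alpha\varepsilon\, e_x . \tag{3}$$

Since $q\ge0$, the pushes terminate.

**The update inequality.** An update keeps $p$, so $r'=r+(L-L')p$. Since $Lq=|r|$ and $L'q'=|r'|$,

$$L'(q'-q)=|r'|-|r|+(L-L')q\le|L-L'|\,(|p|+q).$$

Multiplying by $\Pi'\ge0$,

$$q'\le q+\Pi'\,|L-L'|\,(|p|+q). \tag{4}$$

**Accounting.** Let $\Psi=c^\top q\ge0$. At the start, $\mathbb E_t\Psi=\mathbb E_t\,c^\top\Pi e_t\le c^\top\mathbf 1/n=\bar d$. By (3), each push lowers $\Psi$ by at least $\alpha\varepsilon$ times its work. An update changes $\Psi$ by

$$\Psi'-\Psi=(c'-c)^\top q+c'^\top(q'-q).$$

The first term is at most $2\varepsilon$, since at most two arcs are added and $0\le q\le\varepsilon\mathbf 1$.

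For the second term, let $U$ be the set of tails of the changed arcs. Only the rows $u\in U$ of $P$ change. Put $j_u=\max\{d(u),d'(u)\}$. In row $u$, one entry changes by $1/j_u$, and the others change by at most $1/j_u$ in total. So row $u$ of $|L-L'|$ sums to at most $2/(\alpha j_u)$. With $w^\top=c'^\top\Pi'$, inequalities (4) and (2) give

$$\mathbb E_t(\Psi'-\Psi)\le2\varepsilon+\frac2\alpha\Big(\frac1n+2\varepsilon\Big)h,\qquad\text{where } h=\sum_{u\in U}\frac{w(u)}{j_u}.$$

In model (a), $w=d'$ by (1), so $h\le|U|\le2$.

In model (b), condition on the new graph $G'$, which has $m'$ arcs and determines $w$. The last arc inserted is uniform among these arcs. Its tail is therefore $u$ with probability $d'(u)/m'$, and then $j_u=d'(u)$. So

$$\mathbb E[h\mid G']\le\frac{w^\top\mathbf 1}{m'}=\frac{c'^\top\Pi'\mathbf 1}{m'}\le\frac{c'^\top\mathbf 1}{m'}=1 .$$

Thus $\mathbb E\,h\le2$ in both models. The pushes cannot remove more from $\Psi$ than the start and the updates supply, so

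$$\alpha\varepsilon\;\mathbb E\,W\le\bar d+k\Big(2\varepsilon+\frac{4}{\alpha n}+\frac{8\varepsilon}{\alpha}\Big).$$

Dividing by $\alpha\varepsilon$ proves the theorem. ∎

The remaining two sections are complements and are not needed for Theorem 1.

## 3. Forward push

The companion result [1, Theorem 12] concerns a source $s$ in an undirected graph. In this section all vectors are rows.

The algorithm stores $p$, initially $0$, and $r=e_s-pL$. While some $x$ has $|r(x)|>\varepsilon d(x)$, it adds $\alpha r(x)$ to $p(x)$, with work $d(x)$. On an update, it rescales $p$ at the two endpoints so that the ratios $y(x)=p(x)/d(x)$ are unchanged, and it corrects $r$.

This rule divides by degrees, so, as in [1], vertices have positive degree once they have arrived. Before arrival they have $p=r=y=0$.

**Theorem 2** ([1]). *In model (a), let $s$ be a uniformly random vertex of $G_0$, independent of the updates. For every push order, $|p(x)-\Pi(s,x)|\le\varepsilon d(x)$ for all $x$ at rest, and*

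$$\mathbb E\,W\le\frac1{\alpha\varepsilon}+\frac{4k}{n\varepsilon\alpha^2}+\frac{4k}{\alpha^2}.$$

*Proof.* At rest, (1) gives $|e_s\Pi-p|=|r\Pi|\le\varepsilon d\Pi=\varepsilon d$. Also $\mathbb E\,e_s\le d/n$, so $\mathbb E\,e_s\Pi\le d/n$. Hence $\mathbb E|y(x)|\le1/n+\varepsilon$ for every $x$ at rest.

The norm $\|r\|_1$ starts at $1$. A push at $x$ removes $|r(x)|$ from it and adds back at most $\beta|r(x)|$, so it lowers the norm by at least $\alpha\varepsilon d(x)$. Moreover,

$$\alpha r=\alpha e_s-\sum_{\text{arcs }u\to v}y(u)\,(e_u-\beta e_v).$$

So updating an edge $uv$ changes only two entries of $r$, and raises the norm by at most $2(|y(u)|+|y(v)|)/\alpha$. Therefore $\alpha\varepsilon\,\mathbb E\,W\le1+4k(1/n+\varepsilon)/\alpha$. ∎

## 4. The term $k/\alpha^2$ is necessary

**Proposition 3.** *For arbitrarily small $\alpha$, there is an instance of model (a), on forests without isolated vertices, such that*

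$$\frac k\alpha+\frac{k}{n\varepsilon\alpha^2}+\frac{\bar d}{\alpha\varepsilon}\le\frac{3k}{\alpha},$$

*while reverse push has $\mathbb E\,W=\Omega(k/\alpha^2)$ for every push order.*

The idea is that a large star retains estimates of order $\varepsilon$ after the target has been disconnected from it. We then use that star to recharge a small star many times.

*Proof.* For an integer $D\ge1$, set

$$\alpha=\frac1{100D},\qquad N=\frac{10}\alpha,\qquad\varepsilon=\frac{\alpha^2}{100},\qquad J=\frac1{\alpha\varepsilon}.$$

Let $G_0$ be the disjoint union of $J$ edges $t_jt_j'$ and three stars, with centers $a,z,s$ and with $N,N,D$ leaves respectively. The updates come in two stages.

1. For $j=1,\dots,J$, insert $t_ja$ and then delete it.
2. Perform $J$ rounds of: insert $sz$, delete $sz$, insert $sa$, delete $sa$.

Then $k=6J$, $2J\le n\le3J$ and $\bar d<2$, which gives the first inequality.

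Fix a target $t=t_j$ and put $g=\alpha r$, so that

$$g(x)=\alpha1_{x=t}+\beta\cdot(\text{mean of }p\text{ over the neighbors of }x)-p(x).$$

A push at $x$ requires $|g(x)|>\alpha\varepsilon$ and adds $g(x)$ to $p(x)$. In particular, $p\ge0$ always.

**Charging the star of $a$.** Consider the rest state with $ta$ present. Walks of length at most two give $\Pi(x,t)\ge\alpha\beta^2/(N+1)\ge3\varepsilon$ for each $x$ in the star of $a$. So $p\ge2\varepsilon$ on that star.

For a leaf $\ell$ of $a$, symmetry and (1) give $N\,\Pi(\ell,t)\le d(t)=2$. Since $\Pi(t,t)\ge\alpha$,

$$p(\ell)\le\alpha/5+\varepsilon\le\alpha-\varepsilon\le p(t).$$

Deleting $ta$ therefore does not increase $g(a)$.

After this deletion, $\{t_j,t_j'\}$ is a component forever. At the next rest, $p\le\varepsilon$ outside it, and all later pushes preserve this bound. So $a$ must be pushed before that rest. Its leaves cannot be pushed before it is, so this first push lowers $p(a)$.

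**From this deletion on, $p(a)$ never increases.** As long as it has not increased, every leaf of $a$ has $g(\ell)\le\alpha\varepsilon$. So the mean $\mu$ of $p$ over these leaves does not increase.

At any time $a$ has at most one further neighbor, and it has one only when all its neighbors have values in $[0,\varepsilon]$. Hence the mean over its neighbors is always within $\varepsilon/(N+1)$ of $\mu$. Each push at $a$ resets $g(a)$ to $0$, so afterwards $g(a)\le2\varepsilon/(N+1)<\alpha\varepsilon$. No push can therefore raise $p(a)$.

**It also stays at least $\varepsilon/4$.** Each leaf of $a$ holds either its old value, which is at least $2\varepsilon$, or $\beta$ times a value taken by $p(a)$ since the deletion. So $p(\ell)\ge\beta\min\{p(a),\varepsilon\}$. A push at $a$ would thus produce a value of at least

$$\frac{\beta^2N}{N+1}\min\{p(a),\varepsilon\}\ge(1-3\alpha)\min\{p(a),\varepsilon\}.$$

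If $p(a)\le\varepsilon/3$, this is a drop of at most $\alpha\varepsilon$, so no push occurs. Hence $p(a)\ge(1-3\alpha)\varepsilon/3\ge\varepsilon/4$ forever.

**Each round is expensive.** The star of $z$ keeps $p=0$ throughout, since $0\le g(z)\le\varepsilon/(N+1)<\alpha\varepsilon$.

When $s$ is joined to $x\in\{a,z\}$, summing over the leaves $\ell$ of $s$ gives

$$(D+1)g(s)+\sum_\ell g(\ell)=\beta p(x)-p(s)-\alpha\sum_\ell\big(p(s)+p(\ell)\big).$$

At rest, it follows that $|\beta p(x)-p(s)|\le(4D+1)\alpha\varepsilon\le\varepsilon/20$.

Let $M$ be the maximum of $p$ on the star of $s$. At rest with $sz$ present, $M\le\varepsilon/20+\alpha\varepsilon\le0.06\,\varepsilon$. At rest with $sa$ present, $M\ge\beta\varepsilon/4-\varepsilon/20\ge0.16\,\varepsilon$.

Only a push at $s$ can raise $M$, and it raises $M$ by at most $\varepsilon/(D+1)$. So each round contains at least $D/10$ pushes at $s$, each of work at least $D$. This gives $W\ge JD^2/10$ for every target $t_j$. These targets are at least a third of all vertices, so

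$$\mathbb E\,W\ge\frac{JD^2}{30}=\frac{kD^2}{180}=\Omega(k/\alpha^2).\qquad ∎$$
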